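\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\dmax}{d_{\mathrm{max}}}
\newcommand{\smax}{s_{\mathrm{max}}}
\newcommand{\tmax}{t_{\mathrm{max}}}
\newcommand{\deltamax}{\delta_{\mathrm{max}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\svec}{\boldsymbol{s}}
\newcommand{\tvec}{\boldsymbol{t}}
\newcommand{\dvec}{\boldsymbol{d}}
\newcommand{\Dvec}{\boldsymbol{D}}
\newcommand{\xvec}{\boldsymbol{x}}
\newcommand{\yvec}{\boldsymbol{y}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}{\operatorname{\mathbb{P}}}
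\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\OG}{\operatorname{OG}}
\newcommand{\EO}{\operatorname{EO}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Asymptotic enumeration of bipartite and oriented graphs
with given degrees and forbidden subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Greenhill, Hasheminezhad, Iliffe and McKay estimated the probability that a
sparse random bipartite graph with given degrees avoids a specified set of edges.
We replace the set of edges by an arbitrary family of forbidden subgraphs, and
expand the logarithm of the probability to all orders with an explicit error bound.
The only hypothesis is that a local density parameter is at most an absolute
constant, which is best possible apart from the value of the constant.
For families made of single edges and directed 2-cycles we also obtain a closed
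form. It counts oriented graphs with irregular degrees and forbidden arcs
throughout the sparse range.
We deduce the asymptotic number of regular oriented graphs, and the expected number
of Eulerian orientations of a random regular graph, at all densities.
\end{abstract}

\section{Introduction}

Fix disjoint sets $U=\{u_1,\ldots,u_m\}$ and $V=\{v_1,\ldots,v_n\}$.
By a \textit{bipartite graph} we mean a set of edges $u_iv_j$. Its degree sequence is
$(\svec,\tvec)$ if each $u_i$ lies in $s_i$ edges and each $v_j$ lies in $t_j$ edges.
Given a family $\calX$ of bipartite graphs, a graph is \textit{$\calX$-free} if no
member of $\calX$ is a subset of it. The members are labelled, so they might be
particular edges, particular pairs of edges, all the copies of some graph, or a
mixture of these.

Greenhill, Hasheminezhad, Iliffe and McKay~\cite{GHIM} estimated the proportion of
graphs with degree sequence $(\svec,\tvec)$ that are $\calX$-free, when every member
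of $\calX$ is a single edge. Our main result, Theorem~\ref{main}, extends theirs in
three ways. The family is arbitrary, the estimate can be taken to any order, and
there is a single non-asymptotic hypothesis, which is sharp up to a constant factor.
For example, if $m=n$, all degrees equal $d$ and the forbidden edges form an
$x$-regular graph, then the theorem of~\cite{GHIM} needs $xd(x+d)=o(n)$.
Theorem~\ref{main} gives an asymptotic formula for $x+d$ up to a constant multiple of~$n$.
It also counts bipartite graphs with given degrees and no copy of a fixed strictly
2-balanced graph; see Corollary~\ref{Hfree}.

An \textit{oriented graph} is a loop-free digraph with at most one arc between any
two vertices. Oriented graphs correspond to a family $\calX$ whose members have one
or two edges. For this family, with arbitrary further arcs forbidden,
Theorem~\ref{closed} replaces the series of Theorem~\ref{main} by a closed form.
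Regular oriented graphs of in-degree and out-degree $d$ were counted in~\cite{GHIM}
for $d=o(n^{1/3})$. In Theorem~\ref{regular} we count them for every $d$ short of the
known case of tournaments. We do not obtain a closed form for general families, nor
do we treat irregular degrees beyond a small constant density.

Section~\ref{s:bip} contains the general theorem and its bipartite applications, and
Section~\ref{s:or} deals with oriented graphs.
Throughout, $(x)_b$ is the falling factorial, $\one[\,\cdot\,]$ is an indicator,
logarithms are natural and $0^0=1$. Implied constants are absolute unless we say otherwise.

\section{Bipartite graphs}\label{s:bip}

Let $B(\svec,\tvec)$ be the number of bipartite graphs with degree sequence
$(\svec,\tvec)$, and let $B(\svec,\tvec,\calX)$ be the number that are $\calX$-free.
Write $\smax,\tmax$ for the maximum degrees, and put
\[
  S=\sum_i s_i=\sum_j t_j\ge1,\qquad S_2=\sum_i (s_i)_2,\qquad T_2=\sum_j (t_j)_2 .
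\]
We regard a set $X$ of edges as a family of one-edge graphs, and define
$F=\sum_{u_iv_j\in X}s_it_j$. If $X$ has maximum degrees $x_{\max}$ in $U$ and
$y_{\max}$ in $V$, let $\deltamax=\smax\tmax+\smax y_{\max}+x_{\max}\tmax$.
The result to be extended is the following.

\begin{thm}[{\cite[Theorem 2.2]{GHIM}}]\label{old}
If $\smax+\tmax=o(S/\log S)$, $\deltamax=o(S)$, $\deltamax F=o(S^2)$ and $F=o(S^{5/3})$, then
\[
 B(\svec,\tvec,X)=B(\svec,\tvec)\exp\biggl(-\frac FS-\frac{3F^2}{2S^3}
   +O\biggl(\frac{\deltamax F}{S^2}+\frac{F^3}{S^5}\biggr)\biggr).
\]
\end{thm}

Forbidden edges were treated earlier by McKay~\cite{silver} for small degrees, by
Greenhill and McKay~\cite{GM} for dense graphs, and by Liebenau and
Wormald~\cite{LWbip} for near-regular degrees with $X$ a perfect matching.
Larkin, McKay and Tian~\cite{LMT} gave non-asymptotic bounds, and Kryven, Versendaal
and de Vries~\cite{KVV} recently recovered the first-order formula by sequential sampling.
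Isaev and McKay~\cite{IM} obtained arbitrary precision for factors of a dense graph
that is far from bipartite, when the degrees are at least a power of the number of vertices.

For larger forbidden subgraphs, McKay, Wormald and Wysocka~\cite{MWW} and Lu and
Sz\'ekely~\cite{LS} found the probability that a random regular graph has no short
cycles, in ranges where the first-order term suffices. Without degree constraints,
higher-order expansions were found by Stark and Wormald~\cite{SW} and by Mousset,
Noever, Panagiotou and Samotij~\cite{MNPS}. Those expansions have a fixed number of terms,
and give asymptotic formulas when the analogue of our parameter $\eps$ is polynomially small.

\medskip

Now let $\calX$ be a family of nonempty graphs with at most $k$ edges each, where $k\ge2$.
Without loss of generality, no member contains another. Let $X$ be the set of edges that
form one-edge members, and define
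\[
 \hat t_i=\sum_{j:\,u_iv_j\in X}t_j,\qquad \hat s_j=\sum_{i:\,u_iv_j\in X}s_i,\qquad
 \delta=\smax\tmax+\max_i\hat t_i+\max_j\hat s_j .
\]
Thus $\delta\le\deltamax$ and $F\le\delta S$. For a graph $H$ in which $u_i$ has degree
$h_i$ and $v_j$ has degree $h'_j$, let
\[
  \wt(H)=S^{-|H|}\prod_i (s_i)_{h_i}\prod_j (t_j)_{h'_j}.
\]
For an integer $L\ge1$, define
\[
  \lambda=\sum_{A\in\calX}\wt(A),\qquad
  \varDelta_L=\max_{R,\,e}\sum_{\substack{A\in\calX\\ e\in A,\ A\not\subseteq R}}
      \frac{\wt(A\cup R)}{\wt(R)},\qquad
  \eps=k\biggl(\frac{\delta+kL}{S}+\varDelta_L\biggr).
\]
The maximum is over graphs $R$ with $|R|\le kL$ and $\wt(R)>0$, and edges $e\in R$.
Roughly, $\lambda$ is the expected number of forbidden subgraphs, and $\varDelta_L$
bounds the expected number of new ones through an edge once a few edges have been
exposed. A similar parameter is used in~\cite{MNPS}.

The terms of the expansion are defined in the pairing model. Give $u_i$ a cell of
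$s_i$ \textit{points} and $v_j$ a cell of $t_j$ points. A \textit{pair} over the edge
$u_iv_j$ consists of one point from each of these two cells. Pairs over the same edge are
\textit{parallel}, and a \textit{matching} is a set of disjoint pairs.
A \textit{lift} of a graph $H$ is a matching consisting of one pair over each edge of~$H$.
There are $S^{|H|}\wt(H)$ lifts. A \textit{double} is a matching of two parallel pairs,
and an \textit{obstruction} is a double or a lift of a member of~$\calX$.

If a matching $M$ is a union of obstructions, let $\rho(M)$ be the least number of
obstructions whose union is $M$. Note that $|M|\le k\rho(M)$.
Let $\calC$ be a set of obstructions whose union $\bigcup\calC$ is a matching.
Its \textit{clusters} are its connected components, two obstructions being adjacent if
they have a pair in common. Let $\rk\calC$ be the sum of $\rho(\bigcup\calC')$ over the
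clusters $\calC'$ of~$\calC$. Summing over all such $\calC$, including the empty set,
define $\kappa_1(\calX),\kappa_2(\calX),\ldots$ by the formal identity
\begin{equation}\label{Phi}
  \varPhi(z)=\sum_{\calC}\frac{(-1)^{|\calC|}\,z^{\rk\calC}}{(S)_{|\bigcup\calC|}}
   =\exp\biggl(\,\sum_{r\ge1}\kappa_r(\calX)\,z^r\biggr).
\end{equation}
Only matchings with at most $kr$ pairs are involved in $\kappa_r(\calX)$.

\begin{thm}\label{main}
Suppose that $\eps\le\frac1{100}$. Then
\begin{align*}
  B(\svec,\tvec,\calX)
   &=B(\svec,\tvec)\exp\biggl(\,\sum_{r=1}^L
        \bigl(\kappa_r(\calX)-\kappa_r(\emptyset)\bigr)+E\biggr)\\
   &=\frac{S!}{\prod_i s_i!\,\prod_j t_j!}
      \exp\biggl(\,\sum_{r=1}^L\kappa_r(\calX)+E'\biggr),
\end{align*}
where $|E|\le10\lambda(72\eps)^L$ and $|E'|\le10\lambda'(72\eps)^L$, with
$\lambda'=\lambda+S_2T_2/(2S^2)$. The $r$-th terms of the two sums have absolute value
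at most $10\lambda(72\eps)^{r-1}$ and $10\lambda'(72\eps)^{r-1}$, respectively.
\end{thm}

Lemma~\ref{loads}(a) below shows that $\lambda'\le S$. So if the hypothesis holds with
$L=\lceil7\log S\rceil$, then both formulas have relative error $O(1/S)$.

The constant $\frac1{100}$ cannot be replaced by any number greater than~2.
Let $m=n$ and let all degrees equal~1. If $X$ contains every edge at $u_1$, then there is no
$X$-free graph, while $\delta=n+2$ and $\varDelta_L=0$. Alternatively, let $n$ be even and
forbid any two edges $u_iv_j$ with the same value of $i+j$ modulo~$n$.
Again there is no $\calX$-free graph, since those values would sum to both $0$ and $n/2$
modulo~$n$. This time $\delta=1$ and $\varDelta_L<1$. In both examples $\eps\le2+o(1)$ for $L=o(n)$.

\medskip

To prove Theorem~\ref{main} we impose the obstructions one at a time. The required ratios
are controlled by the point-deletion recursion familiar from polymer models (see~\cite{SS}).
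Since $\varDelta_L$ says nothing about large clusters, we expand only the small ones.
The remainder is bounded by a positivity argument, as in the lopsided local lemma~\cite{ES,LS}.

Assume that $\eps\le\frac1{100}$ and put $\gamma=\eps/k$. List the obstructions with the
doubles first, and let $\calB$ be an initial segment of the list. A matching $J$ is
\textit{free} if it contains no member of $\calB$, and $f(J)$ is the indicator of this property.
A matching is \textit{small} if it has at most $kL$ pairs, and \textit{large} otherwise.

\begin{lemma}\label{loads}
\emph{(a)} For each point $a$, the sum of $S^{-|B|}$ over all $B\in\calB$ that cover $a$
is at most~$\gamma$.

\emph{(b)} Let $Q$ be a small matching and let $e\in Q$. Consider those $B\in\calB$ for which
$e\in B$, $B\not\subseteq Q$, $B\cup Q$ is a matching and $(B\cup Q)\setminus\{e\}$ is free.
The sum of $S^{-|B\setminus Q|}$ over them is at most~$\gamma$.
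\end{lemma}

\begin{proof}
In (b), the doubles contribute at most $\smax\tmax/S$. Suppose that the sum includes a
lift $B$ of some $A\in\calX$. Then $\calB$ contains all the doubles.
Let $Q'$ be obtained from $Q$ by deleting any pair, other than $e$, that is parallel to~$e$.
Then $B\cup Q'$ has no two parallel pairs, and $B\setminus Q=B\setminus Q'$.
So $Q'$ is a lift of a graph $R$ with $A\not\subseteq R$, and $B\cup Q'$ is a lift of
$A\cup R$ that extends~$Q'$. Given $A$, there are $S^{|A\setminus R|}\wt(A\cup R)/\wt(R)$
such lifts, and each determines~$B$. Hence the lifts contribute at most $\varDelta_L$.

In (a), the obstructions with one pair contribute at most $(\delta-\smax\tmax)/S$.
For the others, apply the count above with $Q=\{e\}$ to each of the $S$ pairs $e$ that
cover~$a$. Freeness is not needed in this case, and the total is at most $\smax\tmax/S+\varDelta_L$.
\end{proof}

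Let $Q_0\subseteq M$ be matchings. Define $\mu(Q_0,M)$ to be the sum of $(-1)^{|\calC|}$
over all $\calC\subseteq\calB$ such that every cluster of $\calC$ uses a pair of $Q_0$ and
$Q_0\cup\bigcup\calC=M$. In the inclusion-exclusion formula for $f(J)$, separate the
clusters that use a pair of $Q_0$ from the rest. This gives
\begin{equation}\label{rootedIE}
  f(J)=\sum_{Q_0\subseteq M\subseteq J}\mu(Q_0,M)\,f(J\setminus M)
  \qquad(J\supseteq Q_0).
\end{equation}
There is much cancellation in $\mu(Q_0,M)$. The next lemma removes it by a pruning in
the spirit of the broken circuit theorem (compare~\cite{BS}).

\begin{lemma}\label{records}
Let $1\le|Q_0|\le k$. There is a finite list of \emph{records} $(t,M)$ with the following properties.
\begin{itemize}\itemsep=0pt
\item[\rm(a)] In each record, $M$ is a matching with $|M|\le k(L+1)$, and is the union of
$Q_0$ and $t$ members of~$\calB$. If $t\ge1$, then $M\ne Q_0$ and one of these members uses a
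pair of~$Q_0$. At most one record has $t=0$.
\item[\rm(b)] For each $t\ge1$, the sum of $S^{-|M\setminus Q_0|}$ over the records $(t,M)$
is at most $|Q_0|\,\gamma\,(5\eps)^{t-1}$.
\item[\rm(c)] If $M$ is small, then $|\mu(Q_0,M)|$ is at most the number of records with matching~$M$.
\item[\rm(d)] The terms of \eqref{rootedIE} with $M$ large have a sum whose absolute value
is at most the sum of $f(J\setminus M)$ over the records with $M$ large and $M\subseteq J$.
\end{itemize}
\end{lemma}

\begin{proof}
We build a binary tree that does not depend on $J$. A node consists of an ordered list $Q$ of
pairs and a family $\calB'\subseteq\calB$ of \textit{active} obstructions.
It represents the indicator that $J$ contains $Q$ but no active obstruction.
The root is $(Q_0,\calB)$. At each node, apply the first rule that fits.
\begin{itemize}\itemsep=0pt
\item If $Q$ is not a matching, or contains an active obstruction, then the indicator is zero.
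Discard the node.
\item If $Q$ is large, or no active obstruction uses a pair of $Q$, then stop and record
$(t,Q)$. Here $t$ is the number of additions on the path from the root.
\item Otherwise, let the \textit{current pair} $e$ be the first pair of $Q$ that lies in an
active obstruction, and let $B$ be the first active obstruction containing~$e$.
The children are $(Q,\calB'\setminus\{B\})$ and $(Q\cup B,\calB'\setminus\{B\})$, with the new
pairs appended to $Q$ in a fixed order. Passing to the second child is an \textit{addition}.
\end{itemize}
The indicator of a node is that of its first child minus that of its second child.
Along a path the position of the current pair never decreases, so every inactive obstruction
uses a pair of $Q$ at or before that position. Part (a) is clear.

A record is determined by its sequence of additions $B_1,\ldots,B_t$. Let $i_1\le\cdots\le i_t$
be the positions of the current pair at these additions. Since $i_1\le|Q_0|$ and $i_t\le kt$,
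the number of possible sequences of positions is at most
\[
  |Q_0|\binom{kt+t-2}{t-1}\le|Q_0|\,(k+1)^{t-1}\frac{t^t}{t!}\le|Q_0|\,(5k)^{t-1}.
\]
Fix the positions and $B_1,\ldots,B_{h-1}$. This determines the list $Q$ and the current pair
$e$ just before the $h$-th addition. Let $Q^*$ be the part of $Q$ from $e$ onwards.
Since $B_h$ is active, it uses no earlier pair, so $B_h\setminus Q=B_h\setminus Q^*\ne\emptyset$.
Any member of $\calB$ inside $(B_h\cup Q^*)\setminus\{e\}$ is still active after the addition.
So that set is free unless the new node is discarded. By Lemma~\ref{loads}(b), summing over
$B_h$ costs a factor of at most~$\gamma$. This proves~(b).

At a record $(t,M)$, all members of $\calB$ that use no pair of $M$ are active. If $M$ is small,
no others are. The indicator is therefore equal to $\one[M\subseteq J]f(J\setminus M)$ if $M$ is
small, and at most this if $M$ is large. For $J\supseteq Q_0$, the sum of these indicators with
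signs $(-1)^t$ is $f(J)$. Compare this with \eqref{rootedIE} for small $J$, using induction on $|J|$
and $f(\emptyset)=1$. We find that, for small $M$, $\mu(Q_0,M)$ is the sum of $(-1)^t$ over the
records $(t,M)$. This gives (c), and cancelling the small terms for general $J$ gives~(d).
\end{proof}

We need to control the initial coefficients of a power series together with the error made in
truncating it at $z=1$. Consider the ring $\mathbb{R}[[z]]\times\mathbb{R}$, whose elements $g$
consist of a formal series $\sum_r g_rz^r$ and a number $g(1)$. Polynomials belong to it in the
obvious way. Put $Z=1/(72\eps)>1$ and, for $j\ge0$,
\[
  \norm g_j=\sum_{r<j}|g_r|Z^r+\Bigl|g(1)-\sum_{r<j}g_r\Bigr|Z^j .
\]
This is a weighted $\ell_1$-norm of the polynomial of degree at most $j$ that agrees with $g$
modulo $z^j$ and at $z=1$. The polynomial for a product is found by multiplying and then replacing
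$z^r$ by $z^j$ for all $r>j$. Hence
\[
  \norm{gh}_j\le\norm g_j\norm h_j,\qquad
  \norm{z^rg}_j\le Z^r\norm g_{\max\{j-r,0\}} .
\]

For a matching $J$, let $\varPsi(J)$ be the sum of $(-1)^{|\calC|}z^{\rk\calC}$ over all
$\calC\subseteq\calB$ with $\bigcup\calC\subseteq J$. Its constant term is 1, and its value at
$z=1$ is $f(J)$. Call $(N,\varLambda)$ \textit{admissible} if $\varLambda$ is a set of points
with at most $N$ on each side. In that case, add dummy points to make $N$ on each side, and take
a uniformly random perfect matching. Let $J$ be the set of its pairs inside $\varLambda$, and define
$P(N,\varLambda)=\E\varPsi(J)$. Write $\varLambda-a$ and $\varLambda-M$ for $\varLambda$ without
the point $a$, or without the points of~$M$. For a matching $M$ on $\varLambda$,
\begin{equation}\label{cond}
  \E\bigl(\one[M\subseteq J]\,\varPsi(J\setminus M)\bigr)=P(N-|M|,\varLambda-M)/(N)_{|M|}.
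\end{equation}
If $(N-1,\varLambda)$ is admissible, then conditioning on the partner $b$ of a dummy point gives
\begin{equation}\label{exch}
  P(N,\varLambda)=\frac1N\sum_b P(N-1,\varLambda-b),
\end{equation}
where $\varLambda-b=\varLambda$ if $b$ is a dummy point.

Let $N_0=S-2k(L+1)$, and let $N_j=S-k(L+1-j)$ for $1\le j\le L+1$.
Since $3k(L+1)\le6\gamma S$ and $(1-6\gamma)^k\ge\frac12$,
\begin{equation}\label{fall}
  1/(N)_i\le2^{i/k}S^{-i}\qquad(N\ge N_0,\ i\le k(L+1)).
\end{equation}

\begin{lemma}\label{ratios}
Let $0\le j\le L+1$, and let $(N,\varLambda)$ be admissible with $N\ge N_j$.
Then $P(N,\varLambda)$ is positive at $z=1$, and the following hold.
\begin{itemize}\itemsep=0pt
\item[\rm(a)] If $j\le L$ and $a\in\varLambda$, then
$\norm{P(N,\varLambda)/P(N,\varLambda-a)-1}_j\le1/(6k)$.
\item[\rm(b)] Let $j\le L$, and let $(N-i,\varLambda')$ be admissible, where $N-i\ge N_j$ and
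$\varLambda'$ is obtained from $\varLambda$ by deleting at most $2i$ points. Then
$\norm{P(N-i,\varLambda')/P(N,\varLambda)}_j\le2^{i/k}$.
\item[\rm(c)] Let $j\ge1$, let $Q_0$ be a matching on $\varLambda$, and let
$\varLambda-Q_0\subseteq\varLambda^*\subseteq\varLambda$. With $M$ running over unions of
obstructions that are matchings on $\varLambda$, put
\[
  T(M)=\frac{z^{\rho(M)}P(N-|M|,\varLambda-M)}{(N)_{|M|}\,P(N,\varLambda^*)},\qquad
  \varSigma=\sum_{M\supsetneq Q_0}\mu(Q_0,M)\,T(M).
\]
If $Q_0$ is a single pair, then $\norm\varSigma_j\le1/(13kS)$. If $Q_0$ is an obstruction, then
$\norm{T(Q_0)}_j\le4ZS^{-|Q_0|}$ and $\norm\varSigma_j\le\frac4{13}ZS^{-|Q_0|}$.
\end{itemize}
The case $j=0$ holds for every set $\calB$ of obstructions, whether or not it is an initial segment.
\end{lemma}

\begin{proof}
Put $\beta=1/(6k)$. We first show that (a) implies (b) for the same $j$.
By (a), deleting a point multiplies $P$ by a factor within $\beta/(1-\beta)$ of~1.
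By \eqref{exch}, reducing $N$ by one then multiplies $P$ by a factor of norm at most
$(1-\beta)/(1-2\beta)$. Delete the points first and then reduce~$N$. The resulting bound is
$((1-\beta)(1-2\beta))^{-i}\le(1-\frac1{2k})^{-i}\le2^{i/k}$.

Let $j=0$, so that only values at $z=1$ matter. These are probabilities, and they can only
increase when a point is deleted. Hence $P(N-1,\varLambda)\le P(N,\varLambda)$ by~\eqref{exch}.
Using \eqref{cond}, \eqref{fall}, Lemma~\ref{loads}(a) and induction on $|\varLambda|$,
\[
  0\le P(N,\varLambda-a)-P(N,\varLambda)\le\sum_B\frac{P(N,\varLambda-B)}{(N)_{|B|}}
   \le2\gamma(1-\beta)^{-2k}P(N,\varLambda-a),
\]
where $B$ runs over the members of $\calB$ on $\varLambda$ that cover~$a$.
As $2\gamma(1-\beta)^{-2k}\le3\gamma\le\beta$, this proves positivity and~(a).
Nothing here depends on $\calB$ being an initial segment.

Now let $j\ge1$ and assume (b) for all smaller indices. If $|M|\le k(L+1)$, then
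$N-|M|\ge N_{\max\{j-\rho(M),0\}}$. So (b) and \eqref{fall} give
\begin{equation}\label{TM}
  \norm{T(M)}_j\le Z^{\rho(M)}4^{|M|/k}S^{-|M|}\le(4Z)^{\rho(M)}S^{-|M|}.
\end{equation}
This bounds $T(Q_0)$, and with Lemma~\ref{records}(c) it bounds the terms of $\varSigma$ with $M$ small.
For large $M$ we have $\rho(M)\ge L+1\ge j$. So the norm of the sum of the remaining terms is
$Z^j$ times its absolute value at $z=1$. By \eqref{cond}, Lemma~\ref{records}(d), \eqref{fall}
and the case $j=0$ of~(b), that value is at most the sum of $4^{|M|/k}S^{-|M|}$ over the large records.
Altogether, $\norm\varSigma_j$ is at most the sum of the right side of \eqref{TM} over the
records with $t\ge1$. In such a record, $\rho(M)\le t$ if $Q_0$ is a single pair, and
$\rho(M)\le t+1$ if $Q_0$ is an obstruction. Part (c) now follows from Lemma~\ref{records}(b), because
\[
  \sum_{t\ge1}(4Z)^t\,|Q_0|\,\gamma\,(5\eps)^{t-1}=\frac{|Q_0|}{13k}.
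\]

Finally, if $e\in J$, then separating the cluster that uses $e$ gives
\[
  \varPsi(J)=\bigl(1-z\,\one[\{e\}\in\calB]\bigr)\varPsi(J\setminus\{e\})
   +\sum_{\{e\}\subsetneq M\subseteq J}\mu(\{e\},M)\,z^{\rho(M)}\,\varPsi(J\setminus M).
\]
Apply this to the pair of $J$ covering $a$, if there is one, and take expectations.
There are at most $S$ possibilities for~$e$. By (c) with $\varLambda^*=\varLambda-a$, and
Lemma~\ref{loads}(a), the norm in (a) is at most
$4Z\gamma+\frac1{13k}=\frac1{18k}+\frac1{13k}<\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\varOmega$ be the set of all points, and write $\varPhi_\calB=P(S,\varOmega)$.
Let $A$ be the next obstruction after $\calB$ in the list. Separating the cluster that contains
$A$, we have
\[
  \varPhi_{\calB\cup\{A\}}/\varPhi_\calB=1-\mu(A,A)\,T(A)-\varSigma,
\]
in the notation of Lemma~\ref{ratios}(c) with $Q_0=A$, $N=S=N_{L+1}$ and
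$\varLambda=\varLambda^*=\varOmega$. Since $|\mu(A,A)|\le1$, this ratio is within
$5ZS^{-|A|}\le5Z\gamma<\frac12$ of 1 in the norm $\norm\cdot_{L+1}$. The series for the logarithm gives
\[
  \bigl\lVert\log(\varPhi_{\calB\cup\{A\}}/\varPhi_\calB)\bigr\rVert_{L+1}\le10ZS^{-|A|}.
\]
The sum of $S^{-|A|}$ is $\lambda$ over the lifts, and $\lambda'$ over all obstructions. Hence
$\norm{\log(\varPhi/\varPhi_0)}_{L+1}\le10Z\lambda$ and $\norm{\log\varPhi}_{L+1}\le10Z\lambda'$,
where $\varPhi_0$ is $\varPhi_\calB$ for the set of all doubles.

The union of a cluster of doubles consists of some number $h$ of parallel pairs, and has
$\rho=\lceil h/2\rceil$ whatever $\calX$ is. So $\varPhi_0$ is the polynomial \eqref{Phi} for the
empty family. Every graph with degrees $(\svec,\tvec)$ has $\prod_i s_i!\prod_j t_j!$ lifts, so
$\varPhi(1)=B(\svec,\tvec,\calX)\prod_i s_i!\prod_j t_j!/S!$, and likewise for $\varPhi_0(1)$.
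All the claims can now be read from the definition of the norm.
\end{proof}

\subsection{Bipartite graph applications}

We begin with forbidden edges. Since $F\le\delta S$, the terms $F^2/S^3$ and $F^3/S^5$ in
Theorem~\ref{old} are $O(\delta F/S^2)$. That theorem is therefore contained in the first estimate
below, which can also be derived from the bounds in~\cite{LMT}. The second estimate gives the
complete second-order term.

\begin{cor}\label{edges}
If $\delta\le S/1000$, then
$B(\svec,\tvec,X)/B(\svec,\tvec)=\exp\bigl(-F/S+O(\delta F/S^2)\bigr)$.
More precisely, the logarithm of this ratio is
\begin{align*}
 &-\frac FS+\frac{F^2}{2S^3}+\frac{FS_2T_2}{S^4}
  +\frac1{2S^2}\sum_{u_iv_j\in X}s_it_j\bigl(1+(s_i-1)(t_j-1)-\hat t_i-\hat s_j\bigr)\\
 &\qquad-\frac1{S^3}\sum_{u_iv_j\in X}s_it_j\bigl((s_i-1)T_2+(t_j-1)S_2\bigr)
  +O\biggl(\frac{\delta^2F}{S^3}\biggr).
\end{align*}
\end{cor}

\begin{proof}
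The second estimate implies the first. Take $k=L=2$, so that $\varDelta_L=0$,
$\eps\le10\delta/S$ and $\lambda=F/S$. If a cluster includes a double over $X$, let $e$ be the
first pair in its union. Inserting or deleting $\{e\}$ changes the sign but not the rank,
so doubles over $X$ can be omitted from~\eqref{Phi}. Each remaining cluster is a single pair over
$X$, or a connected graph of doubles on $h$ parallel pairs. The signs of those connected graphs sum to
$(-1)^{h-1}(h-1)!$. Let $n_h$ count the matchings of $h$ parallel pairs not over $X$, and let $A,B$
run over the remaining obstructions. Then $\kappa_1(X)=-F/S-n_2/(S)_2$ and
\[
  \kappa_2(X)=\frac{2n_3}{(S)_3}-\frac{6n_4}{(S)_4}+\frac12\sum_{A,B}
   \biggl(\frac{\one[A,B\text{ share no point}]}{(S)_{|A|+|B|}}-\frac1{(S)_{|A|}(S)_{|B|}}\biggr).
\]
The summand is $S^{-|A|-|B|}\bigl(|A||B|/S-\one[A,B\text{ share a point}]\bigr)$, with relative error
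$O(1/S)$ in each of the two parts. For fixed $A$ the absolute values sum to $O(S^{-|A|}\delta/S)$.
So restoring the sets of parallel pairs over $X$ changes this expression by $O(\delta^2F/S^3)$.

After that, $\kappa_2(X)-\kappa_2(\emptyset)$ consists of the terms in which $A$ or $B$ is a single pair.
The sum of $|B|S^{-|B|}$ is $F/S$ over single pairs and $S_2T_2/S^2$ over doubles.
Given a pair over $u_iv_j\in X$, the sum of $S^{-|B|}$ over those $B$ that share a point with it is
$(\hat t_i+\hat s_j-1)/S$ for single pairs, and $\bigl((s_i-1)T_2+(t_j-1)S_2+O(\delta)\bigr)/S^2$
for doubles. Substituting these values in Theorem~\ref{main} completes the proof.
\end{proof}

A graph with $v$ vertices, none isolated, and $h\ge2$ edges is \textit{strictly 2-balanced} if
$(h'-1)/(v'-2)<(h-1)/(v-2)$ for every proper subgraph with $v'$ vertices and $h'\ge2$ edges.

\begin{cor}\label{Hfree}
Let $H$ be a fixed strictly 2-balanced bipartite graph with $v$ vertices and $h$ edges, and let
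$\calX$ be the family of all its copies. There is a constant $c=c(H)>0$ such that, if $S\to\infty$ and
$\smax\tmax/S\le c\,(m+n)^{-(v-2)/(h-1)}$, then
\[
  B(\svec,\tvec,\calX)=\frac{S!}{\prod_i s_i!\,\prod_j t_j!}
   \exp\biggl(\,\sum_{r=1}^{\lceil7\log S\rceil}\kappa_r(\calX)+O(1/S)\biggr).
\]
\end{cor}

\begin{proof}
Take $k=h$, $L=\lceil7\log S\rceil$ and $p=\smax\tmax/S\le1$. Since $S^2\le mn\,\smax\tmax$, we have
$S\le mn$. Hence $L=O(\log(m+n))$ and $\delta/S=p\to0$. Always
$\wt(A\cup R)/\wt(R)\le p^{|A\setminus R|}$. So the copies $A$ for which $A\cap R$ has $h'$ edges,
covering $v'$ vertices, contribute $O\bigl(L^{h'-1}(m+n)^{v-v'}p^{h-h'}\bigr)$ to $\varDelta_L$,
with a constant depending on~$H$. This is $O(c^{h-1})$ for $h'=1$, and $o(1)$ for $2\le h'<h$.
Thus Theorem~\ref{main} applies if $c$ is small.
\end{proof}

For $d$-regular graphs with no 4-cycle, the range of Corollary~\ref{Hfree} is $d\le c'n^{1/3}$ for a
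constant $c'>0$, compared with $d=o(n^{1/7})$ in~\cite{MWW}. At the top of this range the expected
number of 4-cycles is proportional to the number of edges.

\section{Oriented graphs}\label{s:or}

Let $m=n$, and represent an arc from $i$ to $j$ by the edge $u_iv_j$. Then $\svec$ and $\tvec$ are
the out-degrees and in-degrees. Let $X$ be a set of edges that includes every loop $u_iv_i$, and let
$\OG(\svec,\tvec,X)$ be the number of oriented graphs with these degrees and no arc in~$X$.
This equals $B(\svec,\tvec,\calX)$, where $\calX$ consists of the edges of $X$ and the 2-cycles
$\{u_iv_j,u_jv_i\}$ disjoint from~$X$. Here $k=2$ and $\varDelta_L\le\smax\tmax/S$, so
\begin{equation}\label{oreps}
  \eps\le4(\delta+L)/S .
\end{equation}
Theorem~\ref{main} therefore gives an asymptotic formula whenever $\delta\le S/500$. Define
\[
  \dmax=\max\{\smax,\tmax\},\qquad
  \zeta=\Bigl(\dmax^2+\max_i\hat t_i+\max_j\hat s_j\Bigr)\Big/S .
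\]
For degrees of comparable size, the formula in \cite[Corollary~5.3]{GHIM} requires
$\dmax=o(S^{1/4})$, and \cite{KVV} allows forbidden arcs in a similar range.
The next theorem gives a closed form for $\zeta=o(1)$. When only loops are forbidden, this means
$\dmax=o(S^{1/2})$.

Given nonnegative numbers $x_i,y_j$, put $q_{ij}=x_iy_j$ if $u_iv_j\notin X$, and $q_{ij}=0$ otherwise.
Consider the random oriented graph in which, independently for each $i<j$, there is no arc, an arc
from $i$ to $j$, or an arc from $j$ to $i$, with probabilities in the ratio $1:q_{ij}:q_{ji}$.
Let $P_i$ be the probability that vertex $i$ has out-degree $s_i$ and in-degree~$t_i$.

\begin{thm}\label{closed}
There is an absolute constant $\zeta_0>0$ such that the following holds if $\zeta\le\zeta_0$.
The numbers $x_i,y_j$ can be chosen so that the expected out-degrees and in-degrees are $\svec$ and
$\tvec$, and then
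\[
  \OG(\svec,\tvec,X)=\bigl(1+O(\zeta)\bigr)\sqrt{\frac{2\pi S}{\ee}}\;
   \frac{\prod_{i<j}(1+q_{ij}+q_{ji})}{\prod_i x_i^{s_i}y_i^{t_i}}\;\prod_{i=1}^nP_i .
\]
\end{thm}

We take $x_i=0$ when $s_i=0$, and $y_j=0$ when $t_j=0$. The random oriented graph is then the unique one
of maximum entropy that avoids $X$ and has these expected degrees. The logarithm of the quotient above is its
entropy, so the choice of solution is immaterial. The shape of the formula follows the maximum entropy
principle of Barvinok and Hartigan~\cite{BH} and the binomial formulas of McKay and Wormald~\cite{MW1}.
The proof interpolates from the pairing model. Its main step is a contraction argument for ratios of
counts with nearby degrees, an idea due to Liebenau and Wormald~\cite{LW}.

\medskip

We take $\zeta_0$ as small as required, so $S\ge1/\zeta_0$ is large. Put $\eta=\dmax/S$, and note that
$\eta\dmax\le\zeta$ and $\eta^2\le\zeta/S$. Delete the vertices of degree zero from $U\cup V$, and let
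$\dvec=(d_v)$ list the remaining degrees. \textit{Site} $i$ consists of $u_i$ and $v_i$.
A \textit{block} is the set of edges (at most two) between two given sites, or within one site.
A \textit{state} $\tau$ is a nonempty multiset of $|\tau|$ edges from one block, and $\tau!$ is the product
of the factorials of its multiplicities. It is \textit{good} if it is a single edge outside $X$, and
\textit{bad} otherwise. We identify edges and states with their degree vectors, write $\one_v$ for a unit
vector, and use the notation $\dvec^\tau=\prod_v d_v^{\tau_v}$ and $(\dvec)_\tau=\prod_v(d_v)_{\tau_v}$.

Let $m(\tau)=\dvec^\tau/S^{|\tau|}$. For a constant $K$, let $W[\,\cdot\,]$ be the sum of
$K^{|\tau|}m(\tau)$ over the states with the indicated property. Suppose that $u,v$ are in the same site
(possibly $u=v$) and $w$ is in another. Then
\begin{equation}\label{sums}
\begin{gathered}
  W[\tau_v\ge1]=O(d_v),\qquad W[\tau_v\ge1,\ \tau\text{ bad}]=O(\zeta d_v),\\
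  W[\tau\ge\one_v+\one_u]=O(\eta\, d_vd_u),\qquad W[\tau\ge\one_v+\one_w]=O(d_vd_w/S),\\
  W[\tau\ge\one_v+\one_u+2\cdot\one_w]=O(d_vd_ud_w^2/S^2).
\end{gathered}
\end{equation}
To see this, sum over the minimal states with each property. Every further edge multiplies $m(\tau)$ by at
most $\zeta$, and a block has at most $r+1$ states of size~$r$. Only finitely many absolute constants $K$ will be used.

Let $0\le\theta\le1$ and $x_v=d_v\ee^{\xi_v}/\sqrt S$, where $\norm\xi_\infty\le1$.
Form a random multigraph by treating the blocks independently. A block is empty with weight~1, is in a good state
$\tau$ with weight $\xvec^\tau$, and is in a bad state $\tau$ with weight $\theta\,\xvec^\tau/\tau!$.
For $\theta=1$ the edge multiplicities are independent Poisson variables. For $\theta=0$ we have the random
oriented graph above, with $x_i=x_{u_i}$ and $y_j=x_{v_j}$. Taking the logarithm of the generating function
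of each block, we see that the degree vector $\Dvec$ satisfies
\begin{equation}\label{pgf}
  \E\yvec^{\Dvec}=\exp\Bigl(\sum_\tau c(\tau)(\yvec^\tau-1)\Bigr),\qquad
  c(\tau)=\chi_\tau(\theta)\,\xvec^\tau,
\end{equation}
for indeterminates $\yvec$. By Cauchy's estimate, $|\chi_\tau|$ and $|\chi'_\tau|$ are at most $K^{|\tau|}$
for an absolute constant~$K$. Also $\chi_\tau=1$ if $\tau$ is good, and $\chi_\tau=(\theta-1)/2$ if $\tau$
is two copies of an edge outside~$X$.

\begin{lemma}\label{saddle}
There is a smooth function $\xi=\xi(\theta)$ such that $\E\Dvec=\dvec$ for all $\theta$, $\xi(1)=0$, and
$\norm\xi_\infty,\norm{\xi'}_\infty=O(\zeta)$.
\end{lemma}

\begin{proof}
We have
\[
  \frac{\E D_v}{d_v}=\ee^{\xi_v}\sum_w\frac{d_w\ee^{\xi_w}}S+\varphi_v,\qquad
  \varphi_v=\frac1{d_v}\sum_{\tau\text{ bad}}\tau_v\bigl(\chi_\tau-\one[|\tau|=1]\bigr)\xvec^\tau,
\]
where $w$ runs over the side opposite to~$v$. By \eqref{sums}, each of $\varphi_v$,
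$\partial\varphi_v/\partial\theta$ and $\sum_u|\partial\varphi_v/\partial\xi_u|$ is $O(\zeta)$.
The sum of $d_v\varphi_v/S$ has the same value $\bar\varphi$ over $U$ as over~$V$.
Hence any solution of $\xi_v=\log(1-\varphi_v)-\frac12\log(1-\bar\varphi)$ gives $\E\Dvec=\dvec$.
The right side defines a contraction of the cube $\norm\xi_\infty\le1$, and vanishes when $\theta=1$.
Its fixed point has the required properties.
\end{proof}

Fix this choice of $\xi$. Then the numbers $\pi_v(\tau)=\tau_vc(\tau)/d_v$ sum to 1 for each~$v$.
For a nonnegative integer vector $\alpha$, define
\[
  R(\alpha)=\frac{\Prob(\Dvec=\dvec-\alpha)}{\Prob(\Dvec=\dvec)},\qquad
  r_i(\alpha)=\frac{\Prob(\Dvec=\dvec-\alpha\text{ on site }i)}{\Prob(\Dvec=\dvec\text{ on site }i)} .
\]
The next two proofs show that the denominators are positive. Differentiating \eqref{pgf} with respect to $y_v$ gives
\begin{equation}\label{rec}
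  (d_v-\alpha_v)R(\alpha)=\sum_\tau\tau_v\,c(\tau)R(\alpha+\tau),
\end{equation}
and $r_i$ satisfies the same equation when $v$ is in site~$i$. Let $|\alpha|=\frac12\sum_v\alpha_v$.
We write $O^*(y)$ for a quantity bounded by $K^{1+|\tau|}(1+|\alpha|)^Ky$ for an absolute constant $K$,
omitting $\alpha$ or $\tau$ if it is not present.

\begin{lemma}\label{site}
If $v$ is in site $i$ and $\alpha+\one_v\le\dvec$ on that site, then
\[
  \frac{r_i(\alpha+\one_v)}{r_i(\alpha)}=\frac{d_v-\alpha_v}{d_v}\exp\bigl(O(\eta(1+h))\bigr),
\]
where $h\le2\dmax$ is the sum of the entries of $\alpha$ on site~$i$.
\end{lemma}

\begin{proof}
In this proof, powers and falling factorials of vectors are taken over site $i$ only.
Let $\hat r(\alpha)$ be the numerator of $r_i(\alpha)$ multiplied by $\dvec^\alpha/(\dvec)_\alpha$.
It is positive when $\alpha=\dvec$, and the recurrence becomes
\[
  \hat r(\alpha)=\sum_\tau\pi_v(\tau)\,
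    \frac{(\dvec-\alpha-\one_v)_{\tau-\one_v}}{\dvec^{\tau-\one_v}}\,\hat r(\alpha+\tau).
\]
We show by downward induction on $h$ that $\hat r(\alpha)>0$ and
$|\log(\hat r(\alpha)/\hat r(\alpha+\one_v))|\le C\eta(1+h)$, where $C$ is a large constant and $3C\zeta_0\le1$.
Divide the recurrence by $\hat r(\alpha+\one_v)$. The fraction in it lies in $[0,1]$, and differs from 1 by at
most $|\tau|(1+h+|\tau|)\sum_u1/d_u$, summed over those $u$ in the site with $\tau\ge\one_v+\one_u$.
If there is no such $u$, then $\hat r(\alpha+\tau)=\hat r(\alpha+\one_v)$.
In the other nonzero terms, the ratio of these two quantities is $1+O(K^{|\tau|}C\eta(1+h))$ by induction,
with $K$ independent of~$C$. So \eqref{sums} gives
$\hat r(\alpha)/\hat r(\alpha+\one_v)=1+O\bigl((1+C\zeta)\eta(1+h)\bigr)$, which closes the induction.
\end{proof}

Consequently, for $\alpha\le\dvec$ and any state $\tau$,
\begin{equation}\label{siteratio}
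  \frac{r_i(\alpha+\tau)}{r_i(\alpha)}=1+O^*\Bigl(\eta+\sum_w\frac1{d_w}\Bigr),
\end{equation}
summed over those $w$ in site $i$ with $\tau_w\ge1$ and $\alpha_w+\tau_w\ge2$.
This remains true when the left side is zero, since then $d_w<\alpha_w+\tau_w$ for some such~$w$.
We next show that different sites interact only through a small linear term.

\begin{lemma}\label{decouple}
There are numbers $a_v=O(\eta)$ such that, for every state $\tau$,
\[
  R(\tau)=\Bigl(1+\sum_va_v\tau_v+O^*(1/S)\Bigr)\prod_ir_i(\tau).
\]
\end{lemma}

\begin{proof}
Both sides vanish unless $\tau\le\dvec$, in which case $|\tau|\le2\dmax\le\sqrt S$.
Throughout the proof, $\alpha$ has equal sums over $U$ and $V$, and satisfies $0\le\alpha\le\dvec$ and
$|\alpha|\le2\sqrt S$. Put $Y(\alpha)=R(\alpha)/\prod_ir_i(\alpha)$.

\smallskip\noindent\textit{A crude bound.}
The probability $\Prob(\Dvec=\dvec-\alpha)$ is proportional to
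$\xvec^{\dvec-\alpha}(S-|\alpha|)!/\prod_v(d_v-\alpha_v)!$ times $\E\theta^{\nu}$, where $\nu$ counts the
blocks in a bad state in the pairing model with degrees $\dvec-\alpha$.
Select each block independently with probability $1-\theta$, and let $\calB$ consist of the obstructions over
selected blocks. Then $\E\theta^\nu$ is the average over $\calB$ of $P(S-|\alpha|,\varLambda)$ at $z=1$,
where $\varLambda$ omits $\alpha_v$ points from the cell of each~$v$.
By \eqref{oreps}, we may use \eqref{fall} and the case $j=0$ of Lemma~\ref{ratios} with
$L=\lceil\sqrt S\,\rceil$. They give $\Prob(\Dvec=\dvec)>0$ and
$R(\alpha)\le(2+O(\zeta))^{|\alpha|}(\dvec)_\alpha/\dvec^\alpha$. By Lemma~\ref{site},
$0\le Y(\alpha)\le3^{|\alpha|}$.

\smallskip\noindent\textit{A recurrence for $Y$.}
Let $v$ be in site $i$, with $\alpha_v<d_v$. For states with $\tau_v\ge1$, put
\[
  \pi_v^\alpha(\tau)=\frac{\tau_v\,c(\tau)\,r_i(\alpha+\tau)}{(d_v-\alpha_v)\,r_i(\alpha)},\qquad
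  b^\alpha(\tau)=\frac{r_j(\alpha+\tau)}{r_j(\alpha)},\qquad
  \omega_v^\alpha(\tau)=\pi_v^\alpha(\tau)\,b^\alpha(\tau),
\]
where $j$ is the other site of the block, and $b^\alpha(\tau)=1$ if $\tau$ consists of loops.
The weight $\omega_v^\alpha(\tau)$ vanishes unless $\alpha+\tau\le\dvec$. By \eqref{rec},
$\sum_\tau\pi_v^\alpha(\tau)=1$ and $Y(\alpha)=\sum_\tau\omega_v^\alpha(\tau)Y(\alpha+\tau)$.
Lemma~\ref{site} gives $\pi_v^\alpha(\tau)=\pi_v(\tau)\bigl(1+O^*(\eta+\sum_u1/d_u)\bigr)$, summed over those
$u$ in site $i$ with $\tau\ge\one_v+\one_u$. We claim that, for any constant~$K$,
\begin{equation}\label{omega}
  \sum_\tau K^{|\tau|}\,|\omega_v^\alpha(\tau)-\pi_v(\tau)|=O^*(\eta),\qquad
  \sum_\tau\omega_v^\alpha(\tau)=1+\beta_v+O^*(1/S),
\end{equation}
where $\beta_v=\sum_\tau\pi_v(\tau)(b^0(\tau)-1)=O(\eta)$ does not depend on~$\alpha$.

Use \eqref{siteratio} for $b^\alpha$, and then~\eqref{sums}. The terms $1/d_u$ contribute $O^*(\eta)$ to the
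first sum. So do the terms $1/d_w$ with $\tau_w\ge2$, because such a state satisfies $\tau\ge\one_v+\one_u$ for some
$u$ in site~$i$. Each of the at most $2|\alpha|$ vertices $w$ with $\alpha_w\ge1$ contributes $O^*(1/S)$.
This proves the first estimate and the bound on~$\beta_v$.
For the second estimate, write $\sum_\tau\omega_v^\alpha(\tau)-1=\sum_\tau\pi_v^\alpha(\tau)(b^\alpha(\tau)-1)$.
Since $\eta\le1/d_w$ for all $w$, the sites $j$ on which $\alpha\ne0$ contribute $O^*(1/S)$ both to this sum and
to~$\beta_v$. For the other sites $b^\alpha=b^0$, and replacing $\pi_v^\alpha$ by $\pi_v$ costs
$O^*(\eta^2+\sum_wd_w/S^2)=O^*(1/S)$. This proves~\eqref{omega}.

\smallskip\noindent\textit{Contraction.}
Let $\alpha_0$ be zero or an edge, and let $\psi(\alpha)$ be defined for $\alpha\ge\alpha_0$, with
$|\psi(\alpha)|\le3^{|\alpha|}$. Write $\nabla_{vw}\psi(\alpha)=\psi(\alpha+vw)-\psi(\alpha)$.
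Let $K\ge6$ be a constant and let $y\ge1/S$. Suppose that
\begin{equation}\label{harm}
  \sum_\tau\omega_v^\alpha(\tau)\bigl(\psi(\alpha+\tau)-\psi(\alpha)\bigr)=O(K^{|\alpha|}y)
\end{equation}
whenever $|\alpha|\le1+\log_2S$ and $\alpha_v<d_v$. We claim that
$\varGamma=\max K^{-|\alpha|}|\nabla_{vw}\psi(\alpha)|$, taken over all $\alpha,v,w$ for which it is defined, is~$O(y)$.

If the maximum occurs with $|\alpha|>\log_2S$, then $\varGamma\le4/S$. So suppose that it does not.
For $|\alpha|\le1+\log_2S$, compare $\omega_v^\alpha$ with the distribution that gives each edge $vw$ probability
$(d_w-\alpha_w)/(S-|\alpha|)$. By \eqref{omega}, \eqref{sums} and Lemma~\ref{saddle}, their $\ell_1$-distance
with weights $K^{|\tau|}$ is $O(\zeta+S^{-1/3})$. So \eqref{harm} gives
\begin{equation}\label{avg}
  \sum_w\frac{d_w-\alpha_w}{S-|\alpha|}\,\nabla_{vw}\psi(\alpha)
   =O\bigl(K^{|\alpha|}(y+(\zeta+S^{-1/3})\varGamma)\bigr),
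\end{equation}
with $v$ on either side. Now take the maximizing $\alpha,v,w$, and use the identity
\[
  \nabla_{vw}\psi(\alpha)=\nabla_{vw'}\psi(\alpha)+\nabla_{v'w}\psi(\alpha+vw')-\nabla_{v'w'}\psi(\alpha+vw).
\]
Average it over $v'$ and $w'$, chosen independently from the sides of $v$ and $w$ with probabilities
proportional to the entries of $\dvec-\alpha-vw$. Each of the three terms is then bounded by~\eqref{avg}.
(In the first term, the distribution of $w'$ differs from the one in \eqref{avg} by $O(1/S)$, which is harmless.)
Hence $\varGamma=O(y+(\zeta+S^{-1/3})\varGamma)$, and the claim follows.

\smallskip\noindent\textit{Conclusion.}
For $\psi=Y$, the left side of \eqref{harm} is $(1-\sum_\tau\omega_v^\alpha(\tau))Y(\alpha)=O(6^{|\alpha|}\eta)$.
The claim shows that $\nabla_{vw}Y(\alpha)$ and $Y(\alpha)-1$ are $O(6^{|\alpha|}\eta)$.
By \eqref{omega}, that left side is therefore $-\beta_v+O(6^{|\alpha|}/S)$.

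Next let $\alpha_0$ be an edge and $\psi(\alpha)=Y(\alpha)-Y(\alpha-\alpha_0)$.
Subtract the estimate just obtained at $\alpha-\alpha_0$ from the one at~$\alpha$. The terms $\beta_v$ cancel, and by
\eqref{omega} the change from $\omega_v^{\alpha-\alpha_0}$ to $\omega_v^\alpha$ costs $O(12^{|\alpha|}\eta^2)$.
So \eqref{harm} holds with $K=12$ and $y=1/S$, and all second differences of $Y$ at $\alpha$ are $O(12^{|\alpha|}/S)$.

Put $g_{vw}=Y(vw)-1=O(\eta)$. It follows that $Y(\tau)-1$ is the sum of $g_{vw}$ over the edges of $\tau$, up to $O^*(1/S)$.
Fix $v_0\in U$ and $w_0\in V$. Evaluating $Y(vw+v_0w_0)$ in two ways gives
$g_{vw}+g_{v_0w_0}=g_{vw_0}+g_{v_0w}+O(1/S)$, and this is trivial if $v=v_0$ or $w=w_0$.
So we can take $a_v=g_{vw_0}-g_{v_0w_0}$ for $v\in U$, and $a_w=g_{v_0w}$ for $w\in V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed}]
Lemma~\ref{saddle} provides the numbers $x_i,y_j$. Let
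\[
  \varTheta(\theta)=\log\Prob(\Dvec=\dvec)-\sum_i\log\Prob(\Dvec=\dvec\text{ on site }i).
\]
When $\theta=0$, each oriented graph to be counted has probability
$\xvec^{\dvec}/\prod_{i<j}(1+q_{ij}+q_{ji})$. So we must show that
$\varTheta(0)=\frac12\log(2\pi S)-\frac12+O(\zeta)$.

Let $\operatorname{Po}(d)=d^d\ee^{-d}/d!$. When $\theta=1$, we have
$\Prob(\Dvec=\dvec)=S!\,\ee^SS^{-S}\prod_v\operatorname{Po}(d_v)$. The degrees on site $i$ then have generating
function $\exp\bigl(s_i(y-1)+t_i(y'-1)+\ell_i(y-1)(y'-1)\bigr)$, where $\ell_i=s_it_i/S$. So they are correct with probability
\[
  \operatorname{Po}(s_i)\operatorname{Po}(t_i)\sum_{h\ge0}\frac{\ell_i^h}{h!}\,C_h(s_i)C_h(t_i),\qquad
  C_h(d)=\sum_{l=0}^h(-1)^{h-l}\binom hl\frac{(d)_l}{d^l},
\]
where the sum over $h$ is 1 if $\ell_i=0$. Since $C_1=0$ and $C_h(d)=O(h^22^h/d)$ for $h\ge2$, that sum is
$1+O(s_it_i/S^2)$. Hence $\varTheta(1)=\frac12\log(2\pi S)+O(\zeta)$.

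It remains to show that $\varTheta'(\theta)=\frac12+O(\zeta)$. Let $c'(\tau)$ be the derivative of $c(\tau)$ with respect
to~$\theta$. By Lemma~\ref{saddle}, it is $O^*(m(\tau))$ in general and $O(\zeta m(\tau))$ for good states. Hence
$\sum_\tau K^{|\tau|}|c'(\tau)|=O(\zeta S)$. Also $\sum_\tau\tau_vc'(\tau)=0$ for each $v$, because $\E\Dvec$ is constant.
By \eqref{pgf}, the derivative of $\log\Prob(\Dvec=\dvec)$ is $\sum_\tau c'(\tau)(R(\tau)-1)$, and similarly for each site.
Therefore
\[
  \varTheta'(\theta)=\sum_\tau c'(\tau)\Bigl(R(\tau)-\prod_ir_i(\tau)\Bigr)
   +\sum_{i<j}\ \sum_{\tau\text{ joining }i,j}c'(\tau)\,(r_i(\tau)-1)(r_j(\tau)-1).
\]

By Lemma~\ref{decouple} and \eqref{siteratio}, the bracket in the first sum is
\[
  \sum_va_v\tau_v+O^*\Bigl(\frac1S+\eta\sum_{w:\,\tau_w\ge2}\frac1{d_w}\Bigr).
\]
The linear part contributes zero. By \eqref{sums}, the rest contributes $O(\zeta+\eta^2S)=O(\zeta)$.

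In the second sum, apply \eqref{siteratio} to both factors. The products that contain a factor $\eta$ contribute
$O(\zeta)$ in the same way. The other products are $O^*(1/(d_vd_w))$, where $v,w$ are in different sites and
$\tau_v,\tau_w\ge2$. Those with $|\tau|\ge3$ contribute $O(\zeta\sum_{v,w}d_vd_w/S^2)=O(\zeta)$.
This leaves the states consisting of two copies of an edge~$vw$. For these, Lemma~\ref{site} shows that the two factors are
$-1/d_v+O(\eta)$ and $-1/d_w+O(\eta)$. Moreover $c'(\tau)=(\frac12+O(\zeta))\,m(\tau)$ unless $vw\in X$. So they contribute
\[
  \bigl(\tfrac12+O(\zeta)\bigr)\sum_{vw\notin X}\frac{d_vd_w}{S^2}+O\Bigl(\zeta+\frac F{S^2}\Bigr)=\tfrac12+O(\zeta).
  \qedhere
\]
\end{proof}

\subsection{Orientations of regular graphs}

A regular oriented graph of in-degree and out-degree $d$ is an Eulerian orientation of an undirected $2d$-regular graph.
Write $\EO(G)$ for the number of Eulerian orientations of $G$, and put $p=d/(n-1)$. We need two known results.

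\begin{thm}[\cite{MW1,MW2,LW}]\label{RG}
If $n\to\infty$ and $2\le2d\le n-2$, then the number of $2d$-regular graphs on $n$ vertices is asymptotic to
\[
  \sqrt2\,\ee^{1/4}\bigl((2p)^{2p}(1-2p)^{1-2p}\bigr)^{\binom n2}\binom{n-1}{2d}^{\!n}.
\]
\end{thm}

\begin{thm}[\cite{II}; see also \cite{IIM}]\label{EOdense}
Let $G$ be a simple graph with $n$ vertices, even degrees $d_1,\ldots,d_n$ and $T(G)$ spanning trees.
If $n\to\infty$ and the second smallest Laplacian eigenvalue of $G$ is $\Omega(n)$, then
\[
  \EO(G)\sim\frac{2^{|E(G)|}}{\sqrt{T(G)}}\Bigl(\frac2\pi\Bigr)^{(n-1)/2}
   \exp\biggl(-\frac14\sum_{jk\in E(G)}\Bigl(\frac1{d_j}+\frac1{d_k}\Bigr)^2\biggr).
\]
\end{thm}

Both parts of the next theorem were obtained in~\cite{GHIM} for $d=o(n^{1/3})$. The only positive degree that it omits is
$d=(n-1)/2$, which is the case of regular tournaments settled by McKay~\cite{tourn}.

\begin{thm}\label{regular}
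Let $n\to\infty$ and $1\le d\le(n-2)/2$. Then the number of oriented graphs on $n$ vertices with every in-degree and
out-degree equal to $d$ is asymptotic to
\[
  \sqrt{\frac{2\pi dn}{\ee}}\;\bigl(p^{2p}(1-2p)^{1-2p}\bigr)^{\binom n2}
  \biggl(\frac{(n-1)!}{d!\,d!\,(n-1-2d)!}\biggr)^{\!n}.
\]
The expected number of Eulerian orientations of a uniformly random $2d$-regular graph on $n$ vertices is asymptotic to
\begin{equation}\label{EOmean}
  \ee^{-3/4}\sqrt{\pi dn}\;2^{-dn}\binom{2d}d^{\!n}.
\end{equation}
\end{thm}

\begin{proof}
The two statements are equivalent by Theorem~\ref{RG}. By passing to subsequences, we may assume that either
$d=o(n)$ or $d=\Omega(n)$. In the first case apply Theorem~\ref{closed}, with $X$ the set of loops and $\zeta=O(d/n)$.
By symmetry every arc has probability $p$, so $P_i$ is a trinomial probability. This gives the first statement, with
relative error $O(d/n)$.

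Now let $d=\Omega(n)$. Let $A$ be the adjacency matrix of the binomial random graph with edge probability~$2p$.
Hoeffding's inequality, with a union bound over a $\frac14$-net of the unit sphere, shows that
$\norm{A-\E A}_2\le n^{3/4}$ except with probability $\exp(-\Omega(n^{3/2}))$.
By Theorem~\ref{RG}, this random graph is $2d$-regular with probability $\exp(-O(n\log n))$.
So all but a fraction $\exp(-\Omega(n^{3/2}))$ of the $2d$-regular graphs have non-principal eigenvalues
$\lambda_2,\ldots,\lambda_n=O(n^{3/4})$. The exceptional graphs are negligible, because $\EO(G)\le2^{dn}$, which exceeds
\eqref{EOmean} by a factor of only $\exp(O(n\log n))$.

For the other graphs, use the matrix tree theorem with $\sum_{i\ge2}\lambda_i=-2d$ and
$\sum_{i\ge2}\lambda_i^2=2dn-4d^2$. It gives
\[
  T(G)=\frac1n\prod_{i\ge2}(2d-\lambda_i)\sim\frac{(2d)^{n-1}}n\exp\Bigl(\frac32-\frac n{4d}\Bigr).
\]
By Theorem~\ref{EOdense},
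$\EO(G)\sim2^{dn}(\pi d)^{-(n-1)/2}\sqrt n\,\exp\bigl(-\frac34-\frac n{8d}\bigr)$.
This agrees with \eqref{EOmean}, since $\binom{2d}d=4^d(\pi d)^{-1/2}\exp\bigl(-\frac1{8d}+O(d^{-3})\bigr)$.
\end{proof}

\end{document}
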